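\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\trdeg}{trdeg}

\title{An elementary proof of stable rationality for\\ generic algebras with involution of degree $8m$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Saltman and Tignol proved that, in characteristic not $2$, the generic algebras of degree $8m$ ($m$ odd) with orthogonal or symplectic involution have retract rational centers. Their proof lifts algebras over local rings. We give a proof by linear algebra inside a division algebra of degree $8$: four generically chosen symmetric elements yield a multiplication table with nine parameters, and a count of transcendence degrees does the rest. The argument shows that the centers are even stably rational.
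\end{abstract}

Fix an infinite field $F$ of characteristic different from $2$, an even integer $n$, and an integer $r\ge2$. Let $\tau$ be either the transpose or the standard symplectic involution on $n\times n$ matrices. The matrices $g$ with $g\tau(g)=1$ have image $G=PO_n$, respectively $G=PSp_n$, in $PGL_n$, and $G$ acts on $V=M_n(F)^r$ by simultaneous conjugation. Our subject is the invariant field
\[
Z=F(V)^G .
\]
It is the center of the generic algebra with involution of the type of $\tau$, and is denoted $Z_t(F,n,r)$, respectively $Z_s(F,n,r)$, in \cite{ST}.

A finitely generated extension $K/F$ is \emph{rational} if it is purely transcendental, and \emph{stably rational} if some rational extension of $K$ is rational over $F$. It is \emph{retract rational} if $K$ is the fraction field of an $F$-algebra retract of a ring $F[x_1,\dots,x_l][1/f]$. Retract rationality depends only on the stable isomorphism class of $K$, so it follows from stable rationality \cite{S}.

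Saltman \cite{S1} showed that $Z/F$ is stably rational when $8$ does not divide $n$. For $n=8m$ with $m$ odd, Saltman and Tignol \cite[Theorem 4]{ST} showed that it is retract rational. They first use \cite{BS} and Severi--Brauer schemes to turn the question into a lifting problem for Azumaya algebras. They solve that problem with Rowen's theorem on triquadratic maximal subfields \cite{R}, a decomposition theorem for biquaternion algebras, the common slot lemma, and corestriction over semilocal rings. The proof below needs none of these results. It also gives stable rationality, which I have not found in the literature for these degrees.

Several ideas are borrowed. Triquadratic subfields stable under a symplectic involution are constructed in \cite[Lemma 6.1]{GPT} and in \cite{BGT}. From the proofs of Rowen's theorem, in particular the one in \cite{BGT}, come the plan of looking for a symmetric element with even characteristic polynomial, the use of Newton's identities over $\mathbb Z$, and the device of squaring symmetric elements that anticommute with a given one. Our multiplication table is that of an abelian crossed product in the sense of \cite{AS}. Formula (2) is modeled on the usual parametrization of the rank one elements of an Albert algebra, and Theorem 3 is a variant of the ``no-name'' method (see \cite{CS}). Finally, solving a relation for the square of a generator of the maximal subfield is a step that also occurs in \cite{ST}.

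We need some notation. For a central simple $K$-algebra $A$ and an extension $K'/K$, put $A_{K'}=A\otimes_KK'$. The \emph{coordinates} of an element of $A_{K'}$ are taken in a $K$-basis of $A$; the field they generate over $K$ does not depend on the basis. A \emph{generic element} of an affine subspace $f_0+(Kf_1\oplus\dots\oplus Kf_l)$ of $A$ is the element $f_0+\sum t_\nu f_\nu$ of $A_{K(t_1,\dots,t_l)}$, where the $t_\nu$ are new indeterminates. A division algebra remains one under such an extension. For a subfield $K_0\subset K$, a \emph{$K_0$-form} of $A$ is a $K_0$-subalgebra $A_0$ with $A_0\otimes_{K_0}K=A$. It is central simple over $K_0$, and $A_0\cap K=K_0$.

Involutions are always linear over the center. We use the following textbook facts \cite[\S2 and (3.1)]{KMRT}. A central simple algebra has an involution exactly when its Brauer class has order at most $2$, and in even degree it then has involutions of both types. The involutions of the same type as $\sigma$ are the maps $f\mapsto h\sigma(f)h^{-1}$ with $h$ a $\sigma$-symmetric unit. For a symplectic involution in degree $8$, the symmetric and skew elements form spaces of dimensions $28$ and $36$, and each symmetric element is a root of its \emph{Pfaffian polynomial}, the monic quartic whose square is its reduced characteristic polynomial.

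Like \cite{ST}, we start from the standard description of $Z$ as a center. See \cite[p.~183]{R1} and \cite[pp.~377--378]{P}, and \cite{Z} for the invariant theory in odd characteristic.

\begin{theorem}
Let $X_1,\dots,X_r\in M_n(F(V))$ be the generic matrices, and let $R$ be the $F$-algebra generated by the $X_\nu$ and the $\tau(X_\nu)$. Then $Z$ is the fraction field of the center of $R$, and $U=RZ$ is a $Z$-form of $M_n(F(V))$.
\end{theorem}

The pair $(U,\tau)$ is the generic algebra with involution. Let $d=n(n\pm1)/2$ be the dimension of its space of symmetric elements, so that $\dim G=n^2-d$. By Rosenlicht's theorem \cite{Ro}, $\trdeg_FZ$ is the codimension of a general orbit in $V$. Hence
\begin{equation}
\trdeg_FZ\ \ge\ rn^2-n^2+d .
\end{equation}
From now on $n=8m$ with $m$ odd.

\begin{lemma}
$U\cong M_m(D)$ for a division algebra $D$ of degree $8$ that has a symplectic involution.
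\end{lemma}

\begin{proof}
The class of $U$ has order at most $2$, so its index is a power of $2$ dividing $8m$. It suffices to see that some scalar extension of $U$ has index $8$. Let $\Delta$ be the tensor product of the three quaternion algebras $(a_\nu,b_\nu)$ over the rational function field $K=F(a_1,b_1,a_2,b_2,a_3,b_3)$; it is a division algebra. Give $A=M_m(\Delta)$ an involution $\sigma$ of the type of $\tau$, and take independent generic elements $\xi_1,\dots,\xi_r\in A_{K'}$ of $A$. Over an algebraic closure of $K$, the pair $(A,\sigma)$ becomes $(M_n,\tau)$ and the $\xi_\nu$ become generic matrices. So the $\xi_\nu$ and $\sigma(\xi_\nu)$ generate over $F$ a copy of $R$ whose center lies in $K'$. Thus $U\otimes_ZK'\cong A_{K'}$, which has index $8$.
\end{proof}

Next we reduce the problem to one about division algebras. Let $D$ be a division algebra of degree $8$ with center $K\supset F$ and symplectic involution $*$. A \emph{frame} for $(D,*)$ consists of a rational extension $K'/K$ of transcendence degree $45$ and four symmetric elements $i,u,v,w\in D_{K'}$ such that
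\begin{itemize}
\item[(a)] the coordinates of $i,u,v,w$ generate $K'$ over $K$;
\item[(b)] $K_0[i,u,v,w]$ is a $K_0$-form of $D_{K'}$, for some subfield $K_0\subset K'$ generated over $F$ by nine elements.
\end{itemize}
The point of these numbers is that $45-9=\dim PSp_8$.

\begin{theorem}
If every such $(D,*)$ has a frame, then $Z$ becomes rational over $F$ on adjoining $n^2+8$ indeterminates.
\end{theorem}

\begin{proof}
Write $U=M_m(D)$ as in Lemma 2, with matrix units $e_{\alpha\beta}$, and fix a symplectic involution $\rho$ on $D$. Let $s$ be generic among the $\rho$-symmetric elements of $D$ of reduced trace $1$, and let $P$ be generic among the matrices in $M_m(D)$ with $P_{11}=1$. This adjoins $27+(n^2-64)$ indeterminates to $Z$. Over the resulting field, take a frame $i,u,v,w$ for the symplectic involution $f^*=s\rho(f)s^{-1}$. We arrive at a rational extension $Z'/Z$ of transcendence degree $n^2+8$. By (1),
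\[
\trdeg_FZ'\ \ge\ rn^2+d+8 ,
\]
so it is enough to generate $Z'$ over $F$ by $rn^2+d+8$ elements.

Let $D_0=K_0[i,u,v,w]$ be as in (b). Then $A_0=PM_m(D_0)P^{-1}$ is a $K_0$-form of $U_{Z'}$. Since $D_0$ is stable under $*$, the algebra $A_0$ has an involution, and hence has an involution $\sigma$ of the type of $\tau$. On $U_{Z'}$ we have $\tau(f)=h\sigma(f)h^{-1}$ with $\sigma(h)=h$. Expand $h$ in a $K_0$-basis of the $\sigma$-symmetric elements of $A_0$, and scale $h$ so that one coefficient is $1$. Expand the $X_\nu$ in a $K_0$-basis of $A_0$. Let $E\subset Z'$ be the field generated over $K_0$ by all these coefficients. It has $9+(d-1)+rn^2$ generators over $F$, and we claim that $E=Z'$.

The $E$-form $EA_0$ contains $h$, so it is stable under $\tau$. It contains the $X_\nu$, so it contains $R$. The center of $R$ therefore lies in $EA_0\cap Z'=E$. By Theorem 1 we get $Z\subset E$ and $U\subset EA_0$, whence $EA_0=U_E$ by dimension.

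In particular the elements $e'_{\alpha\beta}=Pe_{\alpha\beta}P^{-1}$ lie in $U_E$. The linear equations
\[
e'_{\alpha\beta}P=Pe_{\alpha\beta}\quad(\text{all }\alpha,\beta),\qquad P_{11}=1
\]
determine $P$ in $U_{Z'}$, because the centralizer of the matrix units is $D_{Z'}$. They are defined over $E$, so $P\in U_E$. Hence $D_0\subset P^{-1}U_EP=U_E$, and $i,u,v,w\in D_E$. Likewise the linear equations
\[
fs=s\rho(f)\quad(f=i,u,v,w),\qquad \Trd(s)=1
\]
determine $s$, because $i,u,v,w$ generate $D_{Z'}$. So $s\in D_E$. Now $E$ contains $Z$ and the coordinates of $P,s,i,u,v,w$, and (a) gives $E=Z'$.
\end{proof}

Here is the main result.

\begin{theorem}
Let $F$ be an infinite field of characteristic different from $2$, and let $n=8m$ with $m$ odd. Then $F(V)^{PO_n}=Z_t(F,n,r)$ and $F(V)^{PSp_n}=Z_s(F,n,r)$ are stably rational over $F$. In particular these fields, and all fields stably isomorphic to them, are retract rational over $F$.
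\end{theorem}

It remains to construct frames, for which we prepare three lemmas. Let $D$ be any division algebra of degree $8$ with center $K\supset F$ and symplectic involution $*$. \emph{Whenever we adjoin indeterminates, we keep the names $K$ and $D$ for the extended field and algebra.} An element $c$ is \emph{square-central} if $c\notin K$ and $c^2\in K$; such an element has reduced trace $0$. Two remarks will be used repeatedly.

\medskip
(A) \emph{If $L/K$ is a subfield of degree $4$ consisting of symmetric elements, then every symmetric element $f$ commuting with $L$ lies in $L$.} Indeed, the field $L(f)$ consists of symmetric elements. Its degree divides $8$, so it is separable and has a primitive element, which is a root of a quartic.

\medskip
(B) Let $c_1,\dots,c_l$ be commuting square-central elements, each symmetric or skew, that generate a field of degree $2^l$. For signs $\epsilon=(\epsilon_1,\dots,\epsilon_l)$ put
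\[
S_\epsilon(c_1,\dots,c_l)=\{f\in D\mid f^*=f,\ \ fc_\nu=\epsilon_\nu c_\nu f\text{ for all }\nu\}.
\]
\emph{If $\epsilon_\mu=-$ for some symmetric $c_\mu$, this space has dimension $32/2^l$.} Indeed, without the condition $f^*=f$ we get a $*$-stable space of dimension $64/2^l$, by the Skolem--Noether and double centralizer theorems. Multiplication by $c_\mu$ interchanges its symmetric and skew parts.

\begin{lemma}
$D$ contains a symmetric square-central element.
\end{lemma}

\begin{proof}
By completing the square, it suffices to find a symmetric element of degree $2$ over $K$. Suppose there is none. Then every noncentral symmetric element has degree $4$; let $L$ be the field generated by one of them. The centralizer of $L$ has dimension $16<36$, so there is a skew element $g$ outside it. Consider the bilinear form
\[
B(x,y)=\Trd(xgyg^2),\qquad x,y\in L.
\]
Applying $*$ under the trace gives $B(x,y)=-B(y,x)$. Also $B(x,1)=\Trd(xg^3)=B(1,x)$, so $B(x,1)=0$. Thus $B$ induces an alternating form on the three-dimensional space $L/K\cdot1$. Such a form is degenerate, so $B(s,L)=0$ for some $s\in L\setminus K$.

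Put $c=sg-gs$. This element is symmetric, has trace $0$, and is nonzero because $K(s)=L$. So it is noncentral and has degree $4$. For arbitrary $8\times8$ matrices $s,g$, the coefficient of $T^5$ in the characteristic polynomial of $sg-gs$ is
\[
\tr(s^2gsg^2)-\tr(sgs^2g^2).
\]
To see this, take generic matrices over $\mathbb Z$. By Newton's identities the coefficient is $-\frac13\tr\bigl((sg-gs)^3\bigr)$, and expanding the cube gives the formula, which then specializes to every characteristic.

For our $c$ this coefficient is $B(s^2,s)-B(s,s^2)=0$. Write the Pfaffian polynomial of $c$ as $T^4+p_1T^3+p_2T^2+p_3T+p_4$. The coefficients of $T^7$ and $T^5$ in its square are $2p_1$ and $2(p_3+p_1p_2)$, so $p_1=p_3=0$. Hence the symmetric element $c^2$ has degree $2$, a contradiction.
\end{proof}

\begin{lemma}
Let $i$ be symmetric and square-central, and let $u$ be a generic element of $S_-(i)$. Then $u^2=x+j$, where $x\in K$ and $j$ is a symmetric square-central element commuting with $i$ and $u$. Moreover $[K(i,j):K]=4$.
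\end{lemma}

\begin{proof}
The element $u^2$ commutes with $i$ and $u$ does not. So $K(u^2)$ is a proper subfield of $K(u)$, and has degree at most $2$. If $u^2$ were central, squaring would be an anisotropic quadratic form on the $16$-dimensional space $S_-(i)$. Its Clifford algebra, which is simple of dimension $2^{16}$, would then embed in $D$. So $u^2$ has degree $2$, and completing the square gives $x$ and $j$. Finally $j\notin K(i)$, since the elements of $K(i)$ commuting with $u$ lie in $K$.
\end{proof}

Below, $N$ denotes the norm to $K$ from $K(i)$ or from $K(j)$, as appropriate.

\begin{lemma}
Let $i,j$ be commuting symmetric square-central elements such that $L=K(i,j)$ has degree $4$. Let $v\in S_{+-}(i,j)$ and $w\in S_{-+}(i,j)$ be nonzero. Then $v^2\in K(i)$, $w^2\in K(j)$, and $(wv)^2=t+k$ with $t\in K$ and $k$ skew. The element $k$ commutes with $i$ and $j$, anticommutes with $v$ and $w$, and satisfies
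\[
k^2=t^2-N(v^2)N(w^2).
\]
\end{lemma}

\begin{proof}
The elements of $L$ commuting with $v$ form $K(i)$, and those commuting with $w$ form $K(j)$. So (A) gives $v^2\in K(i)$ and $w^2\in K(j)$. The elements $(wv)^2$ and $(vw)^2$ commute with $L$, hence with $v^2$ and $w^2$. They are therefore interchanged by conjugation by $v$ and by conjugation by $w$, as well as by $*$. Let $t$ be half their sum and $k$ half their difference. Then $k$ is skew and has the stated commutation rules. By (A), $t\in L$, and $t$ commutes with $v$ and $w$, so $t\in K$. Finally, with bars for conjugation in $K(i)$ and $K(j)$,
\[
t^2-k^2=(wv)^2(vw)^2=wv\,\bigl(\overline{v^2}\,w^2\bigr)\,vw
=w\,\bigl(N(v^2)\,\overline{w^2}\bigr)\,w=N(v^2)N(w^2).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem 4]
By Theorem 3 it suffices to construct a frame for $(D,*)$. We choose $i,u,v,w$ in turn, using $17$, $16$, $8$ and $4$ indeterminates; the dimensions come from (B).

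Take a symmetric square-central $i_0$ from Lemma 5. Let $p$ be a generic element of the $16$-dimensional space $S_-(i_0)$, and let $\lambda$ be one more indeterminate. By Lemma 6, $p^2=c+q$, where $c\in K$ and $q$ is symmetric, square-central, and commutes with $i_0$ and $p$. Put
\begin{equation}
i=\lambda\bigl(i_0-\tfrac12qi_0^{-1}+p\bigr).
\end{equation}
This element is symmetric. Since $p$ anticommutes with $i_0-\frac12qi_0^{-1}$,
\[
a:=i^2=\lambda^2\bigl(i_0^2+\tfrac14q^2i_0^{-2}+c\bigr)\in K .
\]
Moreover $\Trd(ii_0^{-1})=8\lambda$ and $i-i_0ii_0^{-1}=2\lambda p$. So $i$ is square-central, and its coordinates generate the whole extension made so far.

Let $u$ be a generic element of $S_-(i)$. Write $u^2=x+j$ as in Lemma 6, and put $b=j^2$ and $L=K(i,j)$. Note that $u\in S_{-+}(i,j)$.

Let $v$ be a generic element of $S_{+-}(i,j)$. Lemma 7, applied to $v$ and $u$, gives
\begin{equation}
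v^2=y_0+y_1i,\qquad (uv)^2=t+k,\qquad k^2=t^2-Y(x^2-b),
\end{equation}
where $y_0,y_1,t\in K$ and $Y=N(v^2)=y_0^2-ay_1^2\ne0$. We claim that $k\neq0$. Otherwise, as $v$ is generic, $(uf)^2$ is central for all $f\in S_{+-}(i,j)$. Polarizing, and then replacing $f'$ by $if'$, we find for all $f,f'\in S_{+-}(i,j)$ that
\[
ufuf'+uf'uf\in K,\qquad i\,(ufuf'-uf'uf)\in K .
\]
Thus for $f\ne0$ the map $f'\mapsto ufuf'$ embeds a space of dimension $8$ in $K(i)$, which is absurd. So $k$ is skew and nonzero. In particular $k\notin L$, and $M=K(i,j,k)$ is a field of degree $8$.

Let $w$ be a generic element of $S_{-++}(i,j,k)$. Lemma 7, applied to $v$ and $w$, gives
\begin{equation}
w^2=z_0+z_1j,\qquad (wv)^2=t'+k',\qquad k'^2=t'^2-Y(z_0^2-bz_1^2),
\end{equation}
where $z_0,z_1,t'\in K$. Here $z_1\ne0$. For if $f$ is a nonzero element of $S_{-++}(i,j,k)$, so is $(1+j)f$, and their squares cannot both be central because $(1+j)^2\notin K$.

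We have now adjoined $45$ indeterminates. Each of $u,v,w$ is a generic element of a space defined over the preceding field, so its coordinates generate the next one. This proves (a).

To prove (b) we need two more relations. The element $uw+wu$ is symmetric and commutes with $L$, so it lies in $L$ by (A), and commutes with $k$. But it also anticommutes with $k$. Hence
\[
uw=-wu .
\]
Next, $k'$ commutes with $M$, since conjugation by $wv$ only changes the signs of $i,j,k$. Both $k'$ and $ik$ are skew and anticommute with $v$ and $w$. So $\delta=k'(ik)^{-1}$ is symmetric and commutes with $L$, $v$ and $w$. By (A) it lies in $L$, and then in $K$:
\[
k'=\delta ik,\qquad \delta\in K.
\]
Substituting (3) and (4) in $k'^2=a\delta^2k^2$ gives an equation that is \emph{linear} in $b$:
\[
Y(z_1^2-a\delta^2)\,b=a\delta^2(t^2-Yx^2)-(t'^2-Yz_0^2).
\]
The coefficient of $b$ is $Y\cdot N(z_1+\delta i)\neq0$. Therefore $b$, and with it $k^2$, lies in the field
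\[
K_0=F(a,\,x,\,y_0,\,y_1,\,z_0,\,z_1,\,t,\,t',\,\delta).
\]

Now $M_0=K_0[i,j,k]$ is a field of degree $8$ over $K_0$. Conjugation by $u$, $v$, $w$ multiplies $(i,j,k)$ by the signs
\[
(-,+,-),\qquad(+,-,-),\qquad(-,+,+)
\]
respectively, so it preserves $M_0$. The elements $u^2$, $v^2$, $w^2$, $(uv)^2$, $(wv)^2$ and $(uw)^2=-u^2w^2$ all lie in $M_0^\times$. Thus, modulo $M_0^\times$, the elements $u,v,w$ commute and have square $1$. Since $j=u^2-x$ and $k=(uv)^2-t$, it follows that
\[
K_0[i,u,v,w]=\sum_{\alpha,\beta,\gamma\in\{0,1\}}M_0\,u^\alpha v^\beta w^\gamma .
\]
The eight monomials on the right induce distinct automorphisms of $M$, so they are linearly independent over $M$. Hence the $64$ monomials in $i,j,k,u,v,w$ with exponents $0$ or $1$ span $K_0[i,u,v,w]$ over $K_0$ and form a $K$-basis of $D$. This proves (b), and with it Theorem 4.
\end{proof}

\end{document}
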